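# Leonard's theorem in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Terwilliger asked for a classification of Leonard pairs of rank $M$. We classify the orthogonal polynomials of all nondegenerate complex pairs, in every rank $M\ge2$ and every diameter $N\ge3$. There are three families:

- a $(2M+2)$-parameter family of $q$-Racah type, attached to a Möbius transformation and $2M+2$ points of $\mathbb P^1$;
- the multivariate Krawtchouk polynomials;
- in rank three only, a truncation of the genus two Macdonald polynomials.

In rank two the first family is everything, and the Rahman polynomials are the case of the identity transformation.

## 1. Problem and results

Fix $M\ge2$ and $N\ge3$, and put $n=M+1$. Indices run over $0,\dots,M$. Let $\Delta_m$ be the set of vectors in $\mathbb Z_{\ge0}^n$ with sum $m$, and let $\Delta=\Delta_N$. Unless stated otherwise, $x,\lambda\in\Delta$, $y\in\Delta_{N-1}$ and $t\in\Delta_{N-2}$.

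Two points are *adjacent* if they differ by some $e_i-e_j$, $i\neq j$. The *cell* $y$ is $\{y+e_0,\dots,y+e_M\}$; every edge lies in exactly one cell. The *corners* are $\mathbf i=Ne_i$, and we put $\mathbf i_j=(N-1)e_i+e_j$ and $\mathbf i_{jk}=(N-2)e_i+e_j+e_k$. The symbol $\parallel$ denotes proportionality.

Problem 7.1 of [IT] asks for all **$A_M$-Leonard pairs**. Over $\mathbb C$, such a pair consists of a space $V$ with a nondegenerate symmetric bilinear form, orthonormal bases $(v_x)$ and $(\tilde v_\lambda)$, and $M$-dimensional spaces $H,\tilde H\subset\operatorname{End}V$ that together act irreducibly. They are subject to the following conditions.

- $H$ is diagonal in the basis $(v_x)$, with distinct joint eigenvalues $\theta(x)\in H^*$.
- The functional $\alpha(x,x'):D\mapsto\langle v_x,Dv_{x'}\rangle$ on $\tilde H$ vanishes unless $x,x'$ are equal or adjacent.
- The dual statements hold, with the two spaces and the two bases exchanged. Dual objects carry a tilde.

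Put $\alpha_{ij}(y)=\alpha(y+e_i,y+e_j)$. A *flag* is a sequence $x^0,\dots,x^M\in\Delta$ such that, after permuting the coordinates, $x^0_k=\dots=x^{k-1}_k\ne x^k_k$ for $k=1,\dots,M$. For $M=2$, a flag is two points on a lattice line and a third point off it. The corners form a flag, and every set of pairwise adjacent points lies in a flag.

Call the pair **nondegenerate** if the following two open conditions and their duals hold.

> **(N1)** For all $y$ and $i$, the $M$ functionals $\alpha_{ij}(y)$, $j\ne i$, are linearly independent.
>
> **(N2)** $\theta$ maps every flag to an affinely independent set.

For $M=1$ these say that the tridiagonal matrices are irreducible and the eigenvalues distinct, as in the definition of a Leonard pair. Condition (N1) implies irreducibility of $V$.

Some such hypothesis is needed to exclude objects of lower rank. For example, any ordinary Leonard pair $A,A^*$ arranged along a Hamiltonian path of $\Delta$ gives a solution $\langle I,A\rangle,\langle I,A^*\rangle$ with $M=2$.

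Adding scalars to operators is immaterial, so we work with $\mathcal H=H+\mathbb CI$ and $\tilde{\mathcal H}=\tilde H+\mathbb CI$.

### Previous results

For $M=1$ the classification is Leonard's theorem [Le], in the form given by Terwilliger [Te]. For $M\ge2$ the known results are constructions:

- the Rahman polynomials [IT];
- the multivariate Krawtchouk polynomials [Gr, MT], treated by Iliev [Il];
- the factorized pairs of Crampé and Zaimi [CZ];
- pairs coming from association schemes [BKZZ], recently extended to other domains [Zh].

Crampé and Zaimi note that no multivariate analogue of Leonard's theorem is known. I know of no earlier classification in any rank $M\ge2$.

### The three families

**Family R.** For $u,v\in\mathbb C^2$ let $[u,v]=\det(u,v)$. For $g\in SL_2(\mathbb C)$ with eigenvalues $p^{\pm1}$, let $\nu_a=(p^a-p^{-a})/(p-p^{-1})$. This is a polynomial in $\operatorname{tr}g$, and $[g^av,v]=\nu_a[gv,v]$.

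Call data $(g;z_0,\dots,z_M;\zeta_0,\dots,\zeta_M)$, with $z_i,\zeta_c\in\mathbb C^2$, *admissible* if $\nu_1\cdots\nu_N\neq0$ and, for $0\le a<N$,
$$[g^az_i,\zeta_c]\ne0,\qquad [g^az_i,z_j]\ne0\ \ (i\ne j),\qquad [g^a\zeta_c,\zeta_d]\ne0\ \ (c\ne d).$$
The *dual data* $(g^{-1};\zeta;z)$ are then admissible too. Define
$$A_j(x)=\frac{\nu_{x_j}}{\nu_N}\prod_{k\ne j}\frac{[g^{x_k}z_k,z_j]}{[z_k,z_j]},\qquad 
b_i(x)=\frac{\nu_{x_i}}{\nu_N}\prod_{k\ne i,\ x_k>0}\frac{[g^{x_i}z_i,z_k]}{[g^{x_i}z_i,g^{x_k}z_k]}\quad(x_i>0),$$
$$w_c(x)=\prod_i\prod_{0\le a<x_i}\frac1{[g^az_i,\zeta_c]}.$$
By Cauchy's determinant, the $w_c$ restrict to a basis of the functions on each cell. So each $\psi\in\mathbb C^\Delta$ equals $\sum_c\psi_c(y)w_c$ on the cell $y$, for unique scalars $\psi_c(y)$. Put
$$(D_c\psi)(x)=w_c(x)\sum_{i:\,x_i>0}b_i(x)\,\psi_c(x-e_i).\tag{1}$$
Let $\mathcal H$ be spanned by the multiplication operators $A_j$, and $\tilde{\mathcal H}$ by the $D_c$.

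**Family K.** Let $u$ be a complex orthogonal $n\times n$ matrix with no zero entry. Let $V$ be the space of forms of degree $N$ in $X_0,\dots,X_M$, with $v_x=\prod_i X_i^{x_i}/\sqrt{x_i!}$. Let $\tilde{\mathcal H}$ be spanned by the operators $\sum_{i,j}u_{ic}u_{jc}X_i\partial_j$.

**Family G.** Let $M=3$, $h=N/2$, $\mathsf s(m)=2\sinh\eta m$ and $\mathsf c(m)=2\cosh\eta m$. Put
$$\gamma(a)=\frac{\mathsf s(a+1)\,\mathsf c(a-h)}{\mathsf s(1)\,\mathsf c(h)},\qquad G(a)=\frac{\mathsf c(h)\,\mathsf c(h-1)}{\mathsf c(a-h)\,\mathsf c(a+1-h)}\qquad(0\le a<N).\tag{2}$$
Here $\eta\in\mathbb C$ is any point at which these meromorphic functions are finite and nonzero. Fix square roots of their values, compatible with $G(a)=G(N-1-a)$. For $\{i,j,k,l\}=\{0,1,2,3\}$ put
$$\sigma_{ij}(y)=\sqrt{\gamma(y_i)}\sqrt{\gamma(y_j)}\sqrt{G(y_i+y_k)}\sqrt{G(y_i+y_l)}.$$
For $r=1,2,3$, take the symmetric matrix with entry $\sigma_{ij}(y)$ at $(y+e_i,y+e_j)$ when $\{0,r\}$ equals $\{i,j\}$ or $\{k,l\}$, and with all other entries zero. Let $\tilde{\mathcal H}$ be spanned by $I$ and these three matrices.

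### New results

**Theorem 1.** *Let $(H,\tilde H)$ be a nondegenerate $A_M$-Leonard pair with $M\ge2$ and $N\ge3$. After rescaling the $v_x$, one of the following holds.*

- *$(\mathcal H,\tilde{\mathcal H})$ is the pair of family R for some admissible data.*
- *$M\ge3$ and $\tilde{\mathcal H}$ belongs to family K.*
- *$M=3$ and $\tilde{\mathcal H}$ belongs to family G.*

For the converse we use Izergin's determinant [Iz]. For $N$-tuples $\bar u,\bar v$ in $\mathbb C^2$, put
$$K(\bar u|\bar v)=\frac{\prod_{a,b}[gu_a,v_b]}{\prod_{a<b}[u_a,u_b][v_b,v_a]}\ \det\left(\frac1{[u_a,v_b][gu_a,v_b]}\right).$$
Let $K(x,\lambda)$ be its value on the *strings* $\bar u=(g^az_i)_{0\le a<x_i}$ and $\bar v=(g^{-b}\zeta_c)_{0\le b<\lambda_c}$, regarded as a rational function of the data.

**Theorem 2.**

(a) *All admissible data define a nondegenerate pair. The function $K(x,\lambda)$ is regular at such data, and the $K(\cdot,\lambda)$ form the eigenbasis of $\tilde{\mathcal H}$. Two data give isomorphic pairs, with labelled eigenspaces, exactly when their images in $PGL_2\times(\mathbb P^1)^{2n}$ lie in one $PGL_2$-orbit.*

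(b) *Every member of family K belongs to a nondegenerate pair. The same holds in family G for all but finitely many $e^\eta$.*

**Corollary.** *For $N\ge3$, the nondegenerate $A_2$-Leonard pairs $(\mathcal H,\tilde{\mathcal H})$ correspond bijectively to admissible configurations of a Möbius transformation and six points of $\mathbb P^1$, modulo $PGL_2$.*

Thus the three-parameter Rahman family, which is the case $g=1$, lies in a six-parameter family, and there is nothing else. For $M=1$, generic data in family R give the $q$-Racah polynomials.

**Scope.** In cases K and G, Theorem 1 determines both eigenbases, and hence the polynomials. By Lemma 3, $\mathcal H$ is then determined by the labelling of the $\tilde v_\lambda$. I do not enumerate these finitely many labellings. Degenerate pairs, which include those of [CZ], and diameters $N\le2$ are not classified here.

**Credit.** Specializing six-vertex partition functions to strings is a known device, and it yields biorthogonal systems of type $A$ [TV, Ro]. The operators in family G are specializations of those of Arthamonov and Shakirov [AS].

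## 2. Proof of Theorem 2

### Family R

**Eigenvectors.** Put $f(u,v)=[gu,v]/[u,v]$, with a product understood when an argument is a tuple. Let $\bar u_a$ be $\bar u$ with $u_a$ removed.

The function $Z=K\prod_{a,b}[u_a,v_b]$ is a polynomial. It is symmetric in $\bar u$ and in $\bar v$, and homogeneous of degree $N-1$ in each vector. At the following two specializations only one cofactor of the determinant contributes:
$$Z|_{u_1=v_1}=Z(\bar u_1|\bar v_1)\prod_{b>1}[gv_1,v_b]\prod_{a>1}[gu_a,v_1],$$
$$Z|_{v_1=gu_1}=Z(\bar u_1|\bar v_1)\prod_{b>1}[u_1,v_b]\prod_{a>1}[u_a,gu_1].$$
Put $T_{ab}=f(\bar u_a,v_b)K(\bar u_a|\bar v_b)/[u_a,v_b]$. Lagrange interpolation in $u_a$, respectively $v_b$, gives
$$K=\sum_bf(v_b,\bar v_b)\,T_{ab}\quad\text{for each }a,\qquad K=\sum_af(u_a,\bar u_a)\,T_{ab}\quad\text{for each }b.\tag{3}$$

Specialize to strings, with generic data, and let $\tilde A_c$ denote the function $A_c$ of the dual data. The products telescope:

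- $f(v_b,\bar v_b)$ vanishes unless $v_b=\zeta_c$ for some $c$, and then it equals $\nu_N\tilde A_c(\lambda)$;
- $f(u_a,\bar u_a)$ vanishes unless $u_a=g^{x_i-1}z_i$ for some $i$, and then it equals $\nu_Nb_i(x)$.

Write $T_{ic}$ for the corresponding $T_{ab}$, and let $\psi=K(\cdot,\lambda)$. At $x=y+e_i$, the ratio $T_{ic}/w_c(x)$ does not depend on $i$. So the first identity in (3) is the expansion of $\psi$ on the cell $y$:
$$\psi_c(y)\,w_c(y+e_i)=\nu_N\tilde A_c(\lambda)\,T_{ic},$$
with $\psi_c(y)=0$ if $\lambda_c=0$. The second identity now gives $D_c\psi=\tilde A_c(\lambda)\psi$.

Replacing one $\zeta_c$ by $g^{-1}\zeta_c$ turns data admissible for $N$ into data admissible for $N-1$. By induction, the first identity in (3) therefore shows that $K(x,\lambda)$ is regular at admissible data and that $K(x,\mathbf c)=\nu_1\cdots\nu_Nw_c(x)$. The eigenvalue equations extend to all admissible data by continuity.

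Passing to the dual data exchanges $x$ and $\lambda$ in $K$, up to sign. Hence $K(\mathbf j,\lambda)\ne0$, and the dual eigenvalue equations hold. The operator $\sum_cD_c$ is diagonal by (1) and fixes $w_0$, so it is $I$. Thus $\sum_c\tilde A_c=1$, and dually $\sum_jA_j=1$.

**Eigenvalues.** Let $Q_x(v)=\prod_k[g^{x_k}z_k,v]$ and $\theta^0(x)=(Q_x-Q_{\mathbf 0})/[gv,v]$. For $y\in\Delta_{N-a}$ and $u_k=g^{y_k}z_k$, the Plücker identity gives
$$\theta^0(y+ae_i)-\theta^0(y+ae_j)=\nu_a[u_j,u_i]\prod_{k\ne i,j}[u_k,v].\tag{4}$$
So $\theta^0(x)$ is a binary form of degree $n-2$ that depends polynomially on the data. If $x'_k=a$, then
$$\big(\theta^0(x)-\theta^0(x')\big)(g^az_k)=\nu_{x_k-a}\prod_{l\ne k}[g^{x_l}z_l,g^az_k].$$
The case $a=0$ shows that $A_k$ is an affine function of $\theta^0$. Since $A_k(\mathbf j)=\delta_{jk}$, the space $\mathcal H$ consists of all such functions. For $a<N$, the right side vanishes exactly when $x_k=a$. This proves that the eigenvalues are distinct and satisfy (N2). The same holds dually, so the $K(\cdot,\lambda)$ form a basis.

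**Condition (N1).** Let $U_y=(w_c(y+e_i))_{i,c}$. The entry of $D_c$ at $(y+e_i,y+e_j)$ is $b_i(y+e_i)w_c(y+e_i)(U_y^{-1})_{cj}$. For fixed $i$ and $j\neq i$, these are independent vectors indexed by $c$.

**The bilinear form.** Use the weight
$$W(x)=\prod_{i<k}[g^{x_i}z_i,g^{x_k}z_k]\ \prod_i\prod_{a=1}^{x_i}\frac{\prod_c[g^{a-1}z_i,\zeta_c]}{\nu_a\prod_{k\ne i}[g^az_i,z_k]},$$
cancelling the factors $[g^Nz_i,z_k]$ at the corners. It is finite and nonzero. With $u_k=g^{y_k}z_k$,
$$\nu_NW(y+e_i)\,b_i(y+e_i)=W(y)\,\omega_i,\qquad \omega_i=\frac{\prod_c[u_i,\zeta_c]}{\prod_{k\ne i}[u_i,u_k]}.$$
By Lagrange interpolation, the $w_c$ are mutually orthogonal on the cell $y$ for the weights $\omega_i$. Hence
$$\sum_xW(x)\,(D_c\psi)(x)\,\psi'(x)=\nu_N^{-1}\sum_yW(y)\,\psi_c(y)\psi'_c(y)\sum_i\omega_iw_c(y+e_i)^2.$$
This is symmetric in $\psi,\psi'$, so both eigenbases are orthogonal.

**Isomorphism.** Equivalent data give isomorphic pairs by inspection. Conversely, the pair determines each $U_y$ up to scaling of rows and columns. It therefore determines the cross-ratios of $g^{y_i}z_i,g^{y_j}z_j,\zeta_c,\zeta_d$. Once $\zeta_0,\zeta_1,\zeta_2\in\mathbb P^1$ are fixed, these determine all the points $\zeta_c$, $z_i$ and $gz_i$, and hence $g$. This proves (a).

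### Families K and G

For K, take $\mathcal H=\langle X_i\partial_i\rangle$ as in [IT, Il]. The orthogonal substitution $u$ diagonalizes $\tilde{\mathcal H}$ and exchanges the roles of the two spaces. The eigenvalues are linear in $x$, which gives (N2). Also $\alpha_{ij}\parallel(u_{ic}u_{jc})_c$, so (N1) holds exactly when $u$ has no zero entry.

For G, let $\eta$ be generic. Put $J_r=x_0+x_r-h$ and $A_r=\mathsf s(J_r)$, and let $S_r$ shift $J_r$ by one. Define
$$D_1=\frac1{\mathsf c(J_2)\mathsf c(J_3)}\sum_{a,b=\pm1}\big(ab\,\mathsf s(J_1)+\mathsf s(h-aJ_2-bJ_3)\big)S_2^aS_3^b,$$
and define $D_2,D_3$ by symmetry. The numerator of the shift $x\mapsto x-e_i+e_j$ is $\mathsf s(x_i)\mathsf c(x_j-h)$. So these operators act on $\mathbb C^\Delta$ and satisfy (N1). Conjugation by a square root of
$$\prod_r\mathsf c(J_r)\prod_i\prod_{a<x_i}\frac{\mathsf c(a-h)}{\mathsf s(a+1)}$$
turns them into constant multiples of the matrices of family G.

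The operators $-\mathrm iD_r$ and $-\mathrm iA_r$ are the six knot operators of [AS, §3], at $q^{1/2}=e^\eta$ and $t^{1/2}=\mathrm ie^{-\eta h}$, in the variables $-\mathrm ie^{\eta J_r}$. The relations proved there say that the $D_r$ commute, that $[A_r,D_r]=0$, and that for $r\ne s$
$$A_s^2D_r-\mathsf c(1)A_sD_rA_s+D_rA_s^2=\mathsf s(1)^2D_r,$$
together with the same relation with $A$ and $D$ exchanged.

Direct evaluation on the constant function $1$ gives
$$D_11=\mathsf s(h),\qquad D_1A_21=\mathsf s(h-1)A_2,\qquad D_1A_2A_31=\mathsf s(h-2)A_2A_3+\mathsf s(1)^2A_1.$$
Let $\delta$ be evaluation at $\mathbf 0$. Then $\delta D_r$ is $\mathsf s(h)$ times evaluation at $\mathbf 0_r$. Row $\mathbf 0_2$ of $D_3$ has entries only at $\mathbf 0_{23}$ and $\mathbf 0_1$, the latter being $\mathsf s(1)/\mathsf c(h-1)$. This gives the mirror identities
$$\delta A_1=\mathsf s(h)\delta,\qquad \delta D_2A_1=\mathsf s(h-1)\delta D_2,\qquad\delta D_2D_3A_1=\delta\big(\mathsf s(h-2)D_2D_3+\mathsf s(1)^2D_1\big).$$

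The relations reduce every monomial to these cases and their permutations. So there are linear maps $L_r$ on polynomials with
$$D_rF(A)1=(L_rF)(A)1,\qquad \delta F(D)A_r=\delta\,(L_rF)(D).$$
Iterating, and evaluating at $(\mathsf s(h),\mathsf s(h),\mathsf s(h))$, shows that $\delta F(D)F'(A)1$ is symmetric in $F,F'$.

The vector $1$ is cyclic for the $A_r$, and $\delta$ is cyclic for the $D_r$ by (N1). Hence $\delta F(D)\mapsto F(A)1$ is an isomorphism $V^*\to V$. It carries $D_r^{\mathsf T}$ to $A_r$ and $A_r^{\mathsf T}$ to $D_r$, which gives all the dual conditions. Finally, (N2) holds generically because $A_r/\mathsf s(1)\to J_r$ as $\eta\to0$. ∎

## 3. Leading forms and a dichotomy

From now on $(H,\tilde H)$ is an arbitrary nondegenerate pair. Let $m_{ij}(y)$, $j\ne i$, be the basis of $\tilde H$ dual to the $\alpha_{ij}(y)$. Put $F^i_k=\langle v_x:x_i\ge N-k\rangle$.

**Lemma 3.** *For $k\le N$, the map $P\mapsto Pv_{\mathbf i}$ is a bijection from the polynomials of degree at most $k$ in $\tilde H$ onto $F^i_k$. Up to a scalar, $m_{ij}(y)$ depends only on $y_j$; write it $m_{ij}(y_j)$. The polynomial representing $v_x$ has leading form proportional to $\prod_{j\ne i}\prod_{a<x_j}m_{ij}(a)$.*

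*Proof.* For $x=y+e_i$ we have $m_{ij}(y)v_x\equiv v_{y+e_j}$ modulo $F^i_{N-x_i}$. This gives surjectivity, and the dimensions agree. Comparing the two routes from $t+2e_i$ to $t+e_j+e_k$ gives
$$m_{ij}(t+e_i)\,m_{ik}(t+e_j)=m_{ik}(t+e_i)\,m_{ij}(t+e_k)$$
in the symmetric algebra of $\tilde H$. By unique factorization, $m_{ij}(t+e_k)\parallel m_{ij}(t+e_i)$. The remaining claims follow. ∎

Put $m_{ij}=m_{ij}(0)$. Let $\ell_{ij}=\ell_{ji}$ span the annihilator of the $m_{ik}$, $k\ne i,j$. It is the direction of $\alpha_{ij}(y)$ for $y$ supported on $\{i,j\}$.

Commutativity of $\tilde H$ means that
$$\sum_{x''}\alpha(x,x'')\wedge\alpha(x'',x')=0\quad\text{for all }x,x'.\tag{5}$$
In this section and the next, $i,j,k,l$ denote distinct indices, and $\alpha^k_{ij}=\alpha_{ij}(t+e_k)$. For $x=t+e_i+e_j$ and $x'=t+e_k+e_l$, equation (5) reads
$$\alpha^j_{ik}\wedge\alpha^k_{jl}+\alpha^i_{jl}\wedge\alpha^l_{ik}+\alpha^j_{il}\wedge\alpha^l_{jk}+\alpha^i_{jk}\wedge\alpha^k_{il}=0.\tag{6}$$
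Next apply (5) to the edge $ij$ of the cell $(N-1)e_j$, and evaluate on $m_{ik}\wedge m_{il}$. This gives
$$\ell_{jk}(m_{il})=0\iff\ell_{jl}(m_{ik})=0.\tag{7}$$

Call a triple $ijk$ *dependent* if $\ell_{ij},\ell_{ik},\ell_{jk}$ are linearly dependent.

**Lemma 4.** *One of the following holds.*

- **Type I:** *for every $j$, all the $m_{ij}$ are proportional to one element $m_j$. This is always so for $M=2$.*
- **Type II:** *every pair of indices lies in an independent triple, and $\alpha_{ij}(y)\parallel\ell_{ij}$ for all $y,i,j$.*

*Proof.* The triple $ijk$ is dependent if and only if $\ell_{jk}(m_{il})=0$ for all $l$. By (7), this is equivalent to $m_{ik}\parallel m_{jk}$. Hence if $ijk$ and $ijl$ are dependent, then $m_{kj}\parallel m_{ij}\parallel m_{lj}$, so $jkl$ is dependent, and likewise $ikl$. So if some pair lies in no independent triple, all triples are dependent and we have type I.

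Otherwise we must prove that $\ell_{ik}(m_{ij}(a))=0$ for all $a<N$.

Suppose $ijk$ is independent. Take $y$ supported on $\{i,j\}$ with $y_j=a$. Then $\alpha_{ik}(y)$ kills all $m_{il}$ and $m_{kl}$, so it lies in $\langle\ell_{ik},\ell_{ij}\rangle\cap\langle\ell_{ik},\ell_{jk}\rangle=\mathbb C\ell_{ik}$. It also kills $m_{ij}(a)$, as required.

Suppose $ijk$ is dependent, and use induction on $a$. Choose $l$ with $ijl$ independent; then $ikl$ and $jkl$ are independent too. Take $t$ supported on $\{i,j\}$ with $t_j=a$. In (6), the independent case shows that every $\alpha_{il}$ is parallel to $\ell_{il}$ and every $\alpha_{jl}$ to $\ell_{jl}$. With the induction hypothesis it also gives $\alpha^l_{ik}\parallel\ell_{ik}$.

There is $r\notin\{i,j,l\}$ with $\ell_{jl}(m_{ir})\ne0$, and $r\ne k$ because $m_{ik}\parallel m_{jk}$. Evaluating (6) on $m_{ij}\wedge m_{ir}$ leaves $\alpha^j_{ik}(m_{ij})=0$. Hence $\alpha^j_{ik}\parallel\ell_{ik}$, and $\ell_{ik}$ kills $m_{ij}(a+1)$. ∎

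## 4. Type II gives K or G

Write $\alpha_{ij}(y)=s_{ij}(y)\ell_{ij}$, $\alpha_0(x)=\alpha(x,x)$ and $\tau^{ij}_k=s_{ik}s_{jk}/s_{ij}$. Equation (5) at $(t+2e_i,\ t+e_j+e_k)$ gives
$$s^i_{ik}s^k_{ij}=s^i_{ij}s^j_{ik}.\tag{8}$$
Using (8), equation (5) on an edge becomes
$$\big(\alpha_0(y+e_j)-\alpha_0(y+e_i)\big)\wedge\ell_{ij}=\sum_k\nabla\tau_k^{ij}(y)\ \ell_{ik}\wedge\ell_{jk}.\tag{9}$$
Here $\nabla\tau^{ij}_k(y)=\tau^{ij}_k(y)-\tau^{ij}_k(y+e_i-e_k)$, with the second term omitted if $y_k=0$.

**Lemma 5.** *Suppose nowhere zero systems $s,s'$ satisfy (8) and all ratios $\tau/\tau'$ are constant. Then, after sign changes of the $v_x$, all ratios $s_{ij}/s'_{ij}$ are constant.*

*Proof.* Normalize $\epsilon_{ij}=s_{ij}/s'_{ij}$ to equal $1$ on one cell. Then $\epsilon_{ik}\epsilon_{jk}=\epsilon_{ij}$ everywhere, so $\epsilon_{ij}=\pm1$. By (8) there is a sign function $F$ on $\Delta$ with $F(y+e_j)=\epsilon_{0j}(y)F(y+e_0)$. Then $\epsilon_{ij}(y)=F(y+e_i)F(y+e_j)$. ∎

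Fix $t$. By (8), the ratios $s^i_{ij}/s^j_{ij}$ have product $1$ around every triple. So $s^i_{ij}=\rho_i\kappa_{ij}$ with $\kappa$ symmetric. Then (8) says that $s^k_{ij}=\mu_{ijk}\kappa_{ij}$ with $\mu$ symmetric in all three indices. Consequently
$$\tau^{ij}_k(t+e_i)=\tau^{ij}_k(t+e_j),\qquad Q^{ij}_{kl}(t):=\frac{\tau^{ij}_k(t+e_l)}{\tau^{ij}_k(t+e_i)}=\frac{\mu_{ikl}\mu_{jkl}}{\mu_{ijk}\mu_{ijl}},\tag{10}$$
$$\frac{\tau^{ij}_k(t+e_k)}{\tau^{ij}_k(t+e_i)}=\frac{\rho_k^2}{\mu_{ijk}^2}.\tag{11}$$

In a four-element set $\{i,j,k,l\}$, single out $i$ and put
$$\omega_j=\kappa_{ij}\kappa_{kl}\,\ell_{ij}\wedge\ell_{kl},\qquad p_j=\mu_{ikl}\mu_{jkl}-\mu_{ijk}\mu_{ijl},$$
and similarly for $k$ and $l$. Equation (6) becomes $p_l\omega_k+p_k\omega_l=0$. The three equations of this form imply $p_jp_k\omega_l=0$. In particular, if all three $\omega$'s are nonzero, then all three $p$'s vanish.

Call the set *exceptional* if one of its $Q$'s differs from $1$ for some $t$.

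**Lemma 6.** *If there is an exceptional set, then $n=4$ and $\ell_{ij}\parallel\ell_{kl}$ for all three pairings. Moreover, $\tau^{ij}_k$ is a constant times $\gamma(y_k)G(y_k+y_l)$, for nonvanishing sequences $\gamma,G$ with $\gamma(0)=G(0)=1$. With $Q(a)=G(a+1)/G(a)$ and $\gamma(-1)=0$, they satisfy*
$$Q(a)Q(N-2-a)=1,\tag{12}$$
$$\big(\gamma(a)-\gamma(b)\big)Q(a+b-1)=\gamma(a-1)-\gamma(b-1)\qquad(1\le a+b<N).\tag{13}$$

*Proof.* Some $\omega$ vanishes, so some two opposite $\ell$'s are parallel. By (7), $\ell_{jk}(m_{il})\ne0$ for every ordering of the set. Evaluating (9) on $m_{ik}\wedge m_{il}$ shows that $\nabla\tau^{ij}_k$ is a nonzero constant multiple of $\nabla\tau^{ij}_l$.

Freeze the coordinates outside the set at values for which some $Q\ne1$. By (10), $\tau^{ij}_k$ depends only on $(y_k,y_l)$. So $Q^{ij}_{kl}$ depends only on $(t_k,t_l)$, while its inverse $Q^{kl}_{ij}$ depends only on $(t_i,t_j)$. It is therefore a function $Q_{kl}$ of $t_k+t_l$.

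It follows that $\tau^{ij}_k$ is a constant times $\gamma_k(y_k)\prod_{a<y_k+y_l}Q_{kl}(a)$, with $\gamma_k(0)=1$. The sequence $\gamma_k$ does not depend on $l$, because by (10) and (11) its successive ratios are $\rho_k^2\mu_{ijl}/(\mu_{ijk}\mu_{ikl}\mu_{jkl})$. The proportionality of the $\nabla\tau$'s now reads
$$\big(\gamma_k(a)-\gamma_l(b)\big)Q_{kl}(a+b-1)=\gamma_k(a-1)-\gamma_l(b-1).$$
Taking $b=0$ shows that $Q_{kl}$ does not depend on $l$. So all $Q_{kl}$ equal one function $Q$, and then all $\gamma_k$ equal one sequence $\gamma$.

Choose $a$ with $Q(a)\ne1$, and $t$ with $t_i=a$ and $t_j=t_k=0$. Then $p_jp_k\ne0$, so $\omega_l=0$. By symmetry all opposite $\ell$'s are parallel.

Suppose there is a fifth index $r$. The set $\{i,j,k,r\}$ is not exceptional, since otherwise $\ell_{kr}\parallel\ell_{ij}\parallel\ell_{kl}$, contrary to (N1). Thus $\mu_{abc}=\mu_{abr}\mu_{acr}/\mu_{bcr}$ for all distinct $a,b,c\in\{i,j,k,l\}$. Substitute this in (10), with $a=i$ for $\mu_{ikl},\mu_{ijk}$ and $a=l$ for $\mu_{jkl},\mu_{ijl}$. The result is $Q^{ij}_{kl}=1$ for every ordering, a contradiction. So $n=4$, and (12) is the identity $Q^{ij}_{kl}Q^{kl}_{ij}=1$. ∎

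**Case 1: there is no exceptional set.** By (10), $\tau_k^{ij}$ depends only on $y_k$, and $\mu_{ijk}^2$ does not depend on the triple. By (11), $\tau^{ij}_k$ is a constant times a function $\gamma_k(y_k)$ independent of $i,j$, with $\gamma_k(0)=1$.

Given $k$, choose an independent triple $ijk$. Read (9) modulo $\ell_{ij}$, for $y$ supported on $\{i,k\}$. It shows that $\gamma_k(a)-\gamma_k(a-1)$ is constant, where $\gamma_k(-1)=0$. So $\gamma_k(a)=a+1$. By Lemma 5, after rescaling the $\ell_{ij}$ we may assume
$$\alpha_{ij}(y)=\sqrt{(y_i+1)(y_j+1)}\ \ell_{ij}.$$

By (9), $\alpha_0(y+e_j)-\alpha_0(y+e_i)$ is independent of $y$ modulo $\ell_{ij}$. Summing around an independent triple shows that it is independent of $y$. So $\alpha_0$ is linear in $x$.

Thus $\tilde{\mathcal H}$ consists of operators $\sum d_{ij}X_i\partial_j$, where $d$ runs over an $n$-dimensional space of commuting diagonalizable symmetric matrices. An orthogonal matrix $u$ diagonalizes them, and by (N1) it has no zero entry. This is family K.

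**Case 2: there is an exceptional set.** Equation (13) with $b=0$ gives $\gamma(a+1)\ne1$ and $Q(a)=\gamma(a)/(\gamma(a+1)-1)$. With $b=1$ it gives
$$(\gamma(a)-\gamma(1))\,\gamma(a)=(\gamma(a-1)-1)(\gamma(a+1)-1).\tag{14}$$
So $\gamma(1)$ and $\gamma(2)$ determine $\gamma$.

Consider the recurrence $\gamma(a+1)-\beta\gamma(a)+\gamma(a-1)=\gamma(1)-\beta$, with $\gamma(-1)=0$ and $\gamma(0)=1$. For $\beta=q+q^{-1}\ne\pm2$, and a suitable choice between $q$ and $q^{-1}$, its solution has the form
$$\gamma(a)=\frac{(1-q^{a+1})(1-\mathsf tq^a)}{q^a(1-q)(1-\mathsf t)},\qquad\text{so that}\qquad Q(a)=q\,\frac{1-\mathsf tq^a}{1-\mathsf tq^{a+2}}.$$
These solutions satisfy (14), and by continuity so do those with $\beta=\pm2$. Since $\gamma(1)\ne1$, we can choose $\beta$ to match $\gamma(2)$. Hence our sequence satisfies the recurrence.

Equation (12) at $a=0$ reads $(\gamma(1)-1)(\gamma(N-1)-1)=\gamma(N-2)$. This defines a curve in the $(\beta,\gamma(1))$-plane. It contains neither line $\beta=\pm2$, because on those lines $\gamma(N-1)$ is a nonconstant affine function of $\gamma(1)$. So our point is a limit of points of the curve with $\beta\ne\pm2$.

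At such nearby points the equation reduces to $\mathsf t^2q^N=1$. For even $N$, the root $\mathsf t=q^{-N/2}$ would give $\gamma(N/2)=0$. So we may write $q=e^{2\eta}$ and $\mathsf t=-e^{-N\eta}$, which gives (2), also in the limit.

The system $\sigma$ of family G satisfies (8) and has $\tau_k^{ij}=\gamma(y_k)G(y_k+y_l)$. Normalize $\ell_{ij}=\ell_{kl}$. By Lemma 5 we may assume $s_{ij}=c_{ij}\sigma_{ij}$ with constants $c_{ij}$.

The right side of (9) is now $(\nabla\tau_k^{ij}-\nabla\tau^{ij}_l)\,\ell_{ik}\wedge\ell_{il}$, so both sides of (9) vanish. Vanishing of the left side makes $\alpha_0$ constant, by summing around triples as before. Vanishing of the right side gives $c_{ik}c_{jk}=c_{il}c_{jl}$. Hence $c_{kl}=\pm c_{0j}$ for $\{j,k,l\}=\{1,2,3\}$, with one common sign. Replacing $v_x$ by $(-1)^{x_0}v_x$ if necessary removes that sign. This is family G.

## 5. In type I the facets are flat

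Identify $x$ with $\theta(x)$, $\mathcal H$ with the affine functions on $H^*$, and $V$ with $\mathbb C^\Delta$. Let $\mathcal P_k$ be the polynomials of degree at most $k$ on $H^*$, and put $w_c(x)=\langle v_x,\tilde v_{\mathbf c}\rangle$. For an operator $T$ write $T^{(c)}=w_c^{-1}Tw_c$. The dual of Lemma 3 gives three facts:

- $w_c$ vanishes nowhere;
- elements of $\mathcal P_N$ are determined by their values on $\Delta$;
- $D^{(c)}$ preserves $\mathcal P_k$ for $D\in\tilde{\mathcal H}$ and $k\le N$.

Write $D(\lambda)$ for the eigenvalue of $D$ on $\tilde v_\lambda$. By (N2) there are bases $A_i$ of $\mathcal H$ and $D_c$ of $\tilde{\mathcal H}$ with $A_i(\mathbf j)=\delta_{ij}$ and $D_c(\mathbf d)=\delta_{cd}$.

**Proposition 7.** *In type I, $A_i(x)=0$ whenever $x_i=0$.*

*Proof.* It suffices to treat the facet $\Phi=\{x_0=0\}$. Call $x\in\Phi$ *good* if $A_0(x)=0$, and *bad* otherwise.

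Put $D=m_0$. For $x\in\Phi$, the nonzero off-diagonal entries in row $x$ of $D$ lie exactly at
$$Y_x=\{x+e_0-e_i:x_i>0\}.$$
In row $\mathbf 0$ they lie exactly at $Y_{\mathbf 0}=\{\mathbf 0_l:l\neq0\}$.

Work in $\mathbb C^n$ modulo constant vectors. Let $\rho_{xx'}$ be the class of $(D_{xx'}w_c(x')/w_c(x))_c$, and let $\rho\neq0$ be the class of $(D(\mathbf c))_c$. Then $\sum_{x'\in Y_x}\rho_{xx'}=\rho$. The $\rho_{\mathbf 0\mathbf 0_l}$ form a basis, by Lemma 3 with $k=1$ and the independence of the dual corners.

For $f\in\mathcal H$ put $f'=\sum_{i\ne0}f(\mathbf i_0)A_i$. Each $D^{(c)}f$ is affine, so it is determined by its values at the corners. Hence, for $x\in\Phi$,
$$\sum_{x'\in Y_x}f(x')\rho_{xx'}=f'(x)\rho+A_0(x)\sum_lf(\mathbf 0_l)\rho_{\mathbf 0\mathbf 0_l}.\tag{15}$$

Let $\varphi\ne0$ be an affine function vanishing at all $\mathbf 0_l$, and $\chi\ne0$ one vanishing at all $\mathbf i_0$. Since $N\ge3$, (N2) gives $\varphi(\mathbf i_0)\ne0$. Equation (15) has three consequences.

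(a) If $x$ is good and $f$ is constant on $Y_x$, then the constant is $f'(x)$.

(b) If $x$ is bad, the $\rho_{xx'}$ span. So $|Y_x|=M$ and they form a basis. Hence $\varphi=\varphi'(x)$ on $Y_x$.

(c) If $x$ is bad, $\varphi$ is not constant on $Y_x\cup\{\mathbf i_0:i\neq0\}$. Indeed, the constant $\kappa\ne0$ would satisfy $\kappa=\varphi'(x)=\kappa(1-A_0(x))$.

Define the operator $T_f=Df-f'D-f''$, where $f''\in\mathcal H$ is chosen so that the diagonal entries at the corners vanish. The rows $\mathbf i$, $i\ne0$, of $T_f$ vanish, and so does row $\mathbf 0$ of $T_\varphi$. So the affine function $T_f^{(c)}1$ vanishes at all good points, and $T_\varphi^{(c)}1=0$.

Let $\mathcal C_f\subset\mathcal P_2$ be the span of all $T_f^{(c)}\mathcal H$. Let $x\in\Phi$, and suppose that $x$ is good or that $f=\varphi$. Since $\{x\}\cup Y_x$ is affinely independent,
$$f=f'(x)\text{ on }Y_x\iff\text{row }x\text{ of }T_f\text{ vanishes}\iff\mathcal C_f\text{ vanishes at }x.\tag{16}$$

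*Step 1. If $\chi=0$ on $Y_x$ for every good $x$, then there are no bad points.*

Let $\mathcal B$ be a connected component of the set of bad points. Adjacent points of $\Phi$ have intersecting sets $Y$, so by (b), $\varphi$ is constant on $\bigcup_{x\in\mathcal B}Y_x$.

Let $x$ maximize and $x'$ minimize the coordinate $x_1$ on $\mathcal B$. Each of the $M$ points $x+e_0-e_k$ ($k\ge2$) and $x'+e_0-e_1$ also lies in the set $Y$ of a good point. By (N2) they span the hyperplane $\chi=0$. So $\varphi$ is constant on that hyperplane, contradicting (c).

*Step 2. If a one-dimensional face of $\Phi$ contains two consecutive good points, then $\chi=0$ on $Y_x$ for every good $x$ on that face.*

Let the face join $\mathbf j$ and $\mathbf k$. Its good points lie on the line through $\mathbf j$ and $\mathbf k$. For $M=2$ this is the definition. For $M\ge3$ it holds for all points of the face, by (b) applied to every facet containing it.

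Let $x,x^*$ be consecutive good points with $x$ not a corner, and let $f$ be constant on $Y_x$. By (a) and (16), $\mathcal C_f$ vanishes at $\mathbf j$, $\mathbf k$ and $x$, hence on the whole line. So $f=f'(x')$ on $Y_{x'}$ for every good $x'$ on the face.

Since $Y_x$ meets $Y_{x^*}$, we get $f'(x)=f'(x^*)$, so $f'$ is constant on the line. Thus $f$ is constant on the union of these sets $Y_{x'}$. As this holds for every $f$ constant on the two points of $Y_x$, the union is collinear. It contains $\mathbf j_0$ and $\mathbf k_0$, so $\chi$ vanishes on it.

*Step 3. The case $M\ge3$.* We have $\chi'=0$. By Step 2 and (16), the quadrics in $\mathcal C_\chi$ vanish on all lines joining two corners of $\Phi$. They therefore vanish on the hyperplane $A_0=0$. Now (16) and Step 1 finish the proof.

*Step 4. The case $M=2$.* List the side $\Phi$ as $x^0,\dots,x^N$, and suppose it has a bad point. By Steps 1 and 2, no two consecutive points are good. So $x^1$ and $x^{N-1}$ are bad.

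By (16) and (c), $\mathcal C_\varphi\ne0$. It vanishes at the three corners and at all bad points. By (N2), no four of $\mathbf 0,x^0,x^1,x^{N-1},x^N$ are collinear. So $\mathcal C_\varphi$ is spanned by a single conic $C$.

We claim that $x^2$ is good. Otherwise $\varphi'$ takes the same value at $x^0,x^1,x^2$, and the line $\varphi'=\varphi'(x^0)$ is a component of $C$. This line misses $\mathbf 0$, because $\varphi'(\mathbf 0)=0\neq\varphi'(x^0)$. It misses $x^N$, because $x^1$ is bad. It misses $x^{N-1}$, because $\varphi'(x^{N-1})=\varphi'(x^N)$. So $\mathbf 0,x^{N-1},x^N$ are collinear, contrary to (N2).

The claim is trivial on a side with no bad point, and the dual pair is also of type I. So for both pairs, $\mathbf c_{dd}$ always lies on the line through $\mathbf c$ and $\mathbf d$.

The three linear forms $\tilde m_d$ are pairwise independent. Choose $d$ so that $\tilde m_d$ does not divide the leading form of $C$, and let $b,c$ be the other two indices. Put $T=T_\varphi$.

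The vector $T\tilde v_{\mathbf c_d}$ involves only $\tilde v_{\mathbf c_d}$ and its neighbours. By the dual of Lemma 3, the quadratic part of $w_c^{-1}T\tilde v_{\mathbf c_d}\in\mathcal C_\varphi$ is divisible by $\tilde m_d$. So $T\tilde v_{\mathbf c_d}=0$, and likewise $T\tilde v_{\mathbf b_d}=0$.

Whenever $T\tilde v_\lambda=0$, every neighbour $\mu$ of $\lambda$ satisfies
$$\tilde\alpha(\mu,\lambda)\big(D(\mu)\varphi-D(\lambda)\varphi'-\varphi''\big)=0.\tag{17}$$
Work modulo constants in $\mathcal H$. Take $\lambda=\mathbf c_d$ and $\mu=\mathbf c,\mathbf c_{dd}$. Both functionals have kernel $\mathbb C\tilde m_b$. So either $\varphi\parallel\tilde m_b$, or $D(\mathbf c)=D(\mathbf c_{dd})$ and hence $D(\mathbf c)=D(\mathbf d)$. Likewise, either $\varphi\parallel\tilde m_c$ or $D(\mathbf b)=D(\mathbf d)$.

Since $D$ is not constant on the corners, we may assume that $\varphi\parallel\tilde m_c$ and $D(\mathbf b)\ne D(\mathbf d)$. Now (17), for $(\lambda,\mu)=(\mathbf b,\mathbf b_d)$ and $(\mathbf d,\mathbf d_b)$, gives $\varphi',\varphi''\in\mathbb C\tilde m_c$.

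Therefore, by (17), $D(\mu)$ has the same value at all neighbours $\mu$ of $\mathbf c_d$ with $\tilde\alpha(\mu,\mathbf c_d)(\tilde m_c)\ne0$. These include $\mathbf c$ and $\mathbf c_{dd}$. They also include $\mathbf c_{db}$, since that functional has kernel spanned by $\tilde m_{bd}(1)$, which is independent of $\tilde m_{bc}(0)$. So the flag $\mathbf c,\mathbf c_{dd},\mathbf c_{db}$ has collinear eigenvalues, contrary to (N2). ∎

## 6. Flat facets force a factorization

**Proposition 8.** *Suppose $D_c(\lambda)=0$ whenever $\lambda_c=0$. Then the following hold.*

(a) *$\mathcal P_{N-1}$ has a unique basis $(B_y)$ such that $B_y$ has support the cell $y$ and $\sum_yB_y=1$.*

(b) *$U_y=(w_c(y+e_i))_{i,c}$ is invertible, and its rows are mutually orthogonal for a nondegenerate diagonal form.*

(c) *$D_c\psi=w_c\sum_y\psi_c(y)B_y$, where $\psi=\sum_c\psi_c(y)w_c$ on the cell $y$.*

(d) *For $a<N$, some nonzero $h_{ia}\in\mathcal H$ vanishes on $\{x_i=a\}$.*

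*Proof.* Write $\mathcal P=\mathcal P_{N-1}$. The *$i$-leading part* of a vector is its restriction to those points of its support where $x_i$ is minimal. Lemma 3 identifies it with a homogeneous polynomial in $\tilde H$.

On $F^i_{N-1}$, the operator $D_c$ multiplies leading parts by its linear part $\bar D_c\neq0$, so it is injective there. By hypothesis its image lies in $w_c\mathcal P$. Comparing dimensions gives $w_c\mathcal P=D_cF^i_{N-1}$. So the $i$-leading parts of elements of $w_c\mathcal P$ are exactly the multiples of $\bar D_c$ of degree at most $N$. Their possible supports do not depend on $c$.

*Every edge entry of $D_c$ is nonzero.* Suppose $\bar D_c\parallel m_{ij}(a)$, with $a$ minimal over all $c$. Then the single point $(N-a-1)e_i+(a+1)e_j$ is a possible support. So every $\bar D_d$ divides $\prod_{b\le a}m_{ij}(b)$. By minimality all the $\bar D_d$ are parallel, which is false because $M\geq2$.

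Hence $\bar D_c$ does not divide the leading form of $v_{y+e_i}$. So, up to a scalar, the only multiple of $\bar D_c$ supported in $\{y+e_j:j\ne i\}$ is $\sum_j\alpha_{ij}(y)(D_c)\,v_{y+e_j}$. Its support is independent of $c$, so by (N1) it is full.

It follows that:

> (P) For $j\ne0$, the coordinate $x_0$ is not constant on the support of the $j$-leading part of a nonzero element of $w_c\mathcal P$.

Indeed, that part is $\sum_y\beta_y\sum_{k\ne j}\alpha_{jk}(y)(D_c)v_{y+e_k}$. Fix $k\ne0,j$. Among the $y$ with $\beta_y\ne0$, let $y$ maximize $y_0$ and $y'$ maximize $y'_k$. Then $y+e_0$ and $y'+e_k$ both lie in the support, and their $0$-coordinates differ.

*Elimination.* Order the cells by decreasing $y_0$, and start with $R=D_c$. Suppose we have subtracted symmetric rank one matrices supported on the cells before $y$. Suppose also that the columns of $R$ lie in $w_c\mathcal P$, and that its rows $y'+e_0$ vanish for all earlier $y'$.

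Put $x=y+e_0$ and $\psi=Rv_x$. The entries of $\psi$ at $y+e_j$, $j\ne0$, are still those of $D_c$, so they are nonzero. Any point of the support with $j$-coordinate $x_j-1$ has $0$-coordinate $x_0$. By (P) there is no such point, so $\psi$ is supported on the cell $y$. By (P) again, $\psi(x)\ne0$. Subtract $\psi\psi^{\mathsf T}/\psi(x)$ and continue.

At the end, $R$ is supported on $x_0=0$, so $R=0$ by (P).

By (P), an element $B_y\in\mathcal P$ supported on the cell $y$ is unique up to a scalar. The $B_y$ are independent by triangularity, so they form a basis. We have shown that
$$D_c=\sum_y\kappa_c(y)\,(w_cB_y)(w_cB_y)^{\mathsf T},\qquad\kappa_c(y)\ne0.\tag{18}$$

Since $\sum_cD_c=I$, the rows of $U_y$ are mutually orthogonal for the form $\operatorname{diag}(\kappa_c(y))$. By (N1), any $M$ of them are independent. If all $n$ were dependent, they would span a totally isotropic space of dimension $M>n/2$, which is impossible. This proves (b).

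Write $1=\sum_y\pi(y)B_y$. From $D_cw_d=\delta_{cd}w_c$ and (18) we get $\kappa_c(y)\langle w_cB_y,\psi\rangle=\pi(y)\psi_c(y)$ for all $\psi$. So $\pi(y)\ne0$, and rescaling $B_y$ gives (a) and (c).

For (d), let $h_{y,i}\ne0$ be an affine function vanishing at $y+e_j$ for all $j\ne i$. Then $h_{y,i}B_y\in\mathcal P_N$ is supported at $y+e_i$ alone. So $h_{t+e_j,i}B_{t+e_j}\parallel h_{t+e_i,j}B_{t+e_i}$ as polynomials. Multiplying around a triple gives
$$h_{t+e_j,i}\,h_{t+e_k,j}\,h_{t+e_i,k}\parallel h_{t+e_i,j}\,h_{t+e_j,k}\,h_{t+e_k,i}.$$
The factor $h_{t+e_j,i}$ is not proportional to $h_{t+e_j,k}$, by (N2). It is not proportional to $h_{t+e_i,j}$, because the $B$'s are independent. So it is proportional to $h_{t+e_k,i}$. Thus $h_{y,i}$ depends, up to a scalar, only on $i$ and $y_i$. ∎

In type I, Proposition 7 lets us apply Proposition 8 to the dual pair. Part (d) then shows that the dual facets are flat. So Proposition 8 applies to the original pair as well.

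## 7. Type I gives R

### The projective line

The Lagrange polynomial of $x$ is proportional to $\prod_i\prod_{a<x_i}h_{ia}$. For $c\ne d$, consider the functional $F\mapsto\langle\tilde v_{\mathbf d},F\tilde v_{\mathbf c}\rangle$ on $\mathcal P_N$. By the dual of Lemma 3, it is proportional to evaluation of the degree $N$ part of $F$ at $\tilde\ell_{cd}\in H^*$. Writing $\bar h$ for linear parts, we get
$$w_c(x)w_d(x)=\kappa_{cd}\,\omega(x)\prod_i\prod_{a<x_i}\bar h_{ia}(\tilde\ell_{cd})$$
with nonzero scalars $\kappa_{cd}$ and $\omega(x)$.

Normalize $\bar h_{00}(\tilde\ell_{cd})=1$ and compare adjacent points. Since $n\ge3$, we obtain vectors $p_{ia}\in(\mathbb C^*)^n$, $a<N$, with
$$\bar h_{ia}(\tilde\ell_{cd})=\frac1{p_{ia}(c)\,p_{ia}(d)},\qquad\left(\frac{w_c(y+e_j)}{w_c(y+e_i)}\right)_c\parallel\frac{p_{i,y_i}}{p_{j,y_j}}.\tag{19}$$
Products and quotients of vectors are taken coordinatewise.

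Write $m_j=\sum_c\mu_cD_c$; the vector $\mu$ is not constant. Take $y$ with $y_j=0$, and let $r_i$ be the rows of $U_y$. The operator $m_j$ vanishes on the edges $ik$ of this cell with $i,k\ne j$. By (18) and Proposition 8(b), $\mu r_i\in\langle r_i,r_j\rangle$, so $r_j/r_i\in\langle1,\mu\rangle$.

By (19), $p_{j0}$ and all $p_{ia}$ with $i\ne j$ lie in a plane. The $p_{i0}$ are pairwise independent, so this plane does not depend on $j$. Identify it with $\mathbb C^2$ and write
$$p_{ia}(c)=[z_i(a),\zeta_c]\ne0.$$
Then $U_y$ is a Cauchy matrix up to scaling of rows and columns. Since it is invertible, the $\zeta_c$ are distinct in $\mathbb P^1$, and so are $z_0(y_0),\dots,z_M(y_M)$.

Identify $H^*$ with the binary forms of degree $n-2$ by sending the basis $\tilde\ell_{0d}$ to $\prod_{b\ne0,d}[\,\cdot\,,\zeta_b]$. By (19), $\bar h_{ia}$ becomes evaluation at $z_i(a)$ divided by $\prod_b[z_i(a),\zeta_b]$. Comparing values at the $z_i(0)$ gives $\tilde\ell_{cd}=\prod_{b\ne c,d}[\,\cdot\,,\zeta_b]$ for all $c\neq d$. So $\tilde m_{cd}$ is proportional to evaluation at $\zeta_d$. Also, by Proposition 8(d),
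$$\theta(y+e_i)-\theta(y+e_j)\parallel\prod_{k\ne i,j}[z_k(y_k),\,\cdot\,].\tag{20}$$

### The Möbius transformation

Choose a coordinate on $\mathbb P^1$ in which all these points are finite. Regard $\theta(x)$ as a polynomial in $u$ of degree at most $n-2$.

Fix $y$, and put $u_i=z_i(y_i)$ and $Q(u)=\prod_i(u-u_i)$. Let $\Theta$ be the polynomial of degree less than $n$ whose value at $u_i$ is the common value of the $\theta(y+e_j)$, $j\ne i$. Let $-\epsilon_y$ be its coefficient of $u^{n-1}$. Then $\theta(y+e_i)=\Theta+\epsilon_yQ/(u-u_i)$, and $\epsilon_y\ne0$.

Put $E_y(v,u)=\epsilon_yQ(u)+(u-v)\Theta(u)$. For every $i$,
$$E_y(v,u)=(u-v)\,\theta(y+e_i)(u)+\epsilon_y(v-u_i)\frac{Q(u)}{u-u_i}.\tag{21}$$

Let $f_d(x)=\theta(x)(\zeta_d)$, and let $c\ne d$. By (21), $f_d(y+e_i)=E_y(u_i,\zeta_d)/(\zeta_d-u_i)$. Partial fractions then give
$$(f_dw_c)_c(y)=\frac{E_y(\zeta_c,\zeta_d)}{\zeta_d-\zeta_c}.$$
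The space $\langle1,f_d\rangle w_c=\langle\tilde v_{\mathbf c},\tilde v_{\mathbf c_d}\rangle$ is invariant under $D_c$. Write $f_d=\sum_y\hat f_d(y)B_y$. By Proposition 8(c) there are constants $\beta_{cd},\beta'_{cd}$ with
$$E_y(\zeta_c,\zeta_d)=\beta_{cd}\hat f_d(y)+\beta'_{cd}.\tag{22}$$

Now fix $t$ and $i\ne j$, and write $z_k=z_k(t_k)$ and $z_k^+=z_k(t_k+1)$. Apply (21) at the common vertex of the cells $t+e_j$ and $t+e_i$. This gives
$$E_{t+e_j}-E_{t+e_i}=L(v,u)\prod_{k\ne i,j}(u-z_k),$$
where
$$L(v,u)=\epsilon_{t+e_j}(v-z_i)(u-z_j^+)-\epsilon_{t+e_i}(v-z_j)(u-z_i^+).$$

We know that $z_i\ne z_j$. Also $z_i^+\ne z_j^+$, since otherwise (20) would make $t+e_i+e_j$, $t+e_i+e_k$ and $t+e_j+e_k$ collinear, contrary to (N2). So $L=0$ is the graph of a Möbius transformation $v\mapsto u$, which sends $z_i$ to $z_i^+$.

By (22), the vector $(L(\zeta_c,\zeta_d))_{c\ne d}$ is proportional to $(\beta_{cd})_{c\ne d}$. So the preimage of each $\zeta_d$ under this transformation does not depend on $t,i,j$. Since $n\ge3$, neither does the transformation. Lift it to $g\in SL_2$ and, from now on, write $z_i=z_i(0)$. Then
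$$z_i(a)\parallel g^az_i\qquad(0\le a<N).$$

### Identification

By (4) and (20), the maps $\theta$ and $\theta^0$ send each edge to parallel nonzero vectors. All triangles of adjacent points are nondegenerate, and any two edges are linked by a chain of such triangles. So $\theta$ and $\theta^0$ differ by a scalar and a translation.

Since $\theta$ is injective, (4) gives $\nu_a\ne0$ for $1\le a\le N$. All admissibility conditions are now proved, except $[g^a\zeta_c,\zeta_d]\ne0$ for $0<a<N$. Moreover, $\mathcal H$ is the space of family R.

By (19), after rescaling the $v_x$ and the $\tilde v_{\mathbf c}$, the functions $w_c$ are those of family R. By Proposition 8(c), $D_c$ is given by (1) with $B_{x-e_i}(x)$ in place of $b_i(x)$.

These coefficients agree. To see this, choose generic $\zeta'$, so that $(g;z;\zeta')$ is admissible. Its pair has the same $\mathcal H$, hence the same $B_y$, and it satisfies the hypothesis of Proposition 8. Comparing Proposition 8(c) with (1) for that pair gives $B_{x-e_i}(x)=b_i(x)$.

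So our $D_c$ are exactly the operators (1). By continuity in $\zeta$, their joint eigenvalues, with multiplicity, are the vectors $(\tilde A_c(\lambda))_c$. Suppose $g^{-a}\zeta_c\parallel\zeta_d$ with $c\neq d$ and $0<a<N$. Choose $y$ with $y_c=a$ and $y_d=0$. The dual of (4) shows that $y+e_c$ and $y+e_d$ have the same eigenvalue, a contradiction. So the data are admissible.

Finally, the two labellings of the dual eigenspaces agree at the corners. They agree everywhere, because $N-\lambda_c$ is the distance from $\mathbf c$ in the graph of nonzero matrix entries of $\mathcal H$.

Thus type I gives family R. With Lemma 4 and Section 4, this proves Theorem 1. The Corollary follows from Theorem 2(a), because every pair with $M=2$ has type I. ∎
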